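\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\allowdisplaybreaks

\begin{document}

\title{An Exact Test for Many Correlated Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper constructs a test for any number of inequalities on the mean of a Gaussian vector with a known, possibly singular, covariance matrix. The test has exact size, disregards distant inequalities, and attains the minimax detection boundary $\sqrt{2\log m}$, where $m$ counts the inequalities that are not far from binding. It uses no tuning parameter, simulation, or matrix inversion. The data serve as the initial value of an ordinary differential equation that explodes in finite time. For the simplest version of the equation, we show that the explosion time is exactly exponential under a zero mean, whatever the correlation matrix. This extends \v{S}id\'ak's formula to dependent normal statistics, and there is an analogue for $t$ statistics. For non-Gaussian data and a fixed number of inequalities, the test is uniformly asymptotically valid with no condition on the eigenvalues of the covariance matrix.
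\end{abstract}

{\bf Keywords:} Conditional Inference, Explosion Time, Minimax Testing, Moment Inequalities, Multiple Comparisons

\section{Introduction}

We study the hypothesis $H_0:\theta_j\le 0$ for $j=1,\dots,k$, where $\theta$ is the mean of an observed vector $X\sim N(\theta,\Sigma)$ and $\Sigma$ is a correlation matrix. The number $k$ may be large, and $\Sigma$ may have any rank. This is the limit problem for moment inequality models and for comparisons of many forecasts with a benchmark. It also covers multiple contrast tests and the combination of dependent $p$-values.

Two things make the problem hard. The null distribution of the natural statistic, $\max_jX_j$, is a high-dimensional integral that depends on all of $\Sigma$. It also depends on how slack the inequalities are, which is unknown. The usual response is to discard or recenter the inequalities that look slack and then simulate a critical value. The user must choose a threshold or a first-stage level for this purpose.

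One would like a test, free of such choices, that has three properties for every $k$ and $\Sigma$:
\begin{enumerate}
\item[(P1)] Its rejection probability is at most $\alpha$ under $H_0$ and equals $\alpha$ at $\theta=0$.
\item[(P2)] When some inequalities become infinitely slack, it reduces to the same level-$\alpha$ test of the remaining ones.
\item[(P3)] It detects every alternative whose largest violation exceeds $\sqrt{2\log m}$ by a large constant, where $m$ is the number of inequalities that are not far from binding.
\end{enumerate}
The conditional test of Andrews, Roth and Pakes (2023), hereafter ARP23, and the refined conditional chi-squared test of Cox and Shi (2023), hereafter CS23, address (P1) and (P2). Neither satisfies (P3), even when $\Sigma=I$. ARP23 point out the power problem of their conditional test and repair it with a hybrid that spends a user-chosen share of $\alpha$ on a least favorable test. To our knowledge, no test with all three properties has been available. We construct one.

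The first contribution is a distributional identity. Let $\phi$ and $\Phi$ be the standard normal density and distribution function. Start the system
\[
\dot x_i=\sum_{j=1}^k\Sigma_{ij}\frac{\Phi(x_j)}{\phi(x_j)},\qquad i=1,\dots,k,
\]
at $X$, and let $\tau$ be the time at which it explodes. If $\theta=0$, then $\tau$ is exponential with rate $k$ for \emph{every} $\Sigma$. Under $H_0$ it is stochastically no smaller. Hence $1-e^{-k\tau}$ is an exact $p$-value. It equals the \v{S}id\'ak-adjusted $p$-value for independent coordinates and the unadjusted $p$-value for identical ones.

The second contribution is a version that adapts to slackness. We replace $\Phi$ by $\Phi^2$, so that distant inequalities drop out of the equation, and we condition on the trajectory through the data. The resulting test satisfies (P1)--(P3).

The main difficulty lies in (P3). With negative correlations, violated inequalities can offset each other in the equation, so a large violation need not cause an early explosion. We show that the flow expands volume so quickly along such trajectories that they have small probability. A further difficulty is that the flow can carry slack inequalities back to the boundary. A concavity property shows that this happens too late to affect the outcome.

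Three bodies of work are related. The first develops moment selection and two-step tests, including Andrews and Soares (2010), Andrews and Barwick (2012), and Romano, Shaikh and Wolf (2014). Chernozhukov, Chetverikov and Kato (2019) and Bai, Santos and Shaikh (2022) treat many inequalities. These tests have good worst-case power, but they use tuning parameters and do not deliver (P1) and (P2) exactly. Zrnic and Fithian (2024) adapt to slackness without tuning in the related problem of inference on a winner.

The second consists of conditional tests. Al Mohamad et al.\ (2020) and CS23 condition on the active constraints, and ARP23 condition on the identity of the largest moment. In each case, slackness tilts a one-dimensional conditional distribution away from the rejection region. Our size proof uses their idea, with curved trajectories in place of straight lines. The formula for a density along the trajectories of a flow is known from Monte Carlo work by Rotskoff and Vanden-Eijnden (2019) and Thin et al.\ (2021). Ellis, Pecanka and Goeman (2020) study Bonferroni corrections that omit slack hypotheses.

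The third concerns the combination of dependent $p$-values. The bound of \v{S}id\'ak (1967) is conservative under dependence, and exact calibration of the maximum uses numerical integration (Genz and Bretz, 2009). The harmonic mean and Cauchy combinations of Wilson (2019) and Liu and Xie (2020) rely on tail approximations. Our identity resembles the theorem of Pillai and Meng (2016), in which another functional of Gaussian vectors has a law that is free of the covariance matrix.

The results for arbitrary $k$ assume normality and a known $\Sigma$. For non-Gaussian data with an estimated covariance matrix, we keep $k$ fixed. We do not prove validity for non-Gaussian data when $k$ grows with the sample size.

Section \ref{sec:setup} gives the model and examples, and Section \ref{sec:tests} introduces the tests. Section \ref{sec:theory} states the results, and Section \ref{sec:conclusion} closes. Appendix \ref{app:proofs} proves the theorems, using lemmas collected in Appendix \ref{app:lemmas}.

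\section{Setup and Examples}\label{sec:setup}

Throughout, a correlation matrix is a positive semidefinite matrix with unit diagonal, and $\alpha\in(0,1)$. We observe $X\sim N(\theta,\Sigma)$, where $\Sigma$ is a known $k\times k$ correlation matrix, and test
\begin{equation}\label{H0}
H_0:\theta\le 0 .
\end{equation}
Inequalities and scalar functions apply to vectors coordinatewise. We do not require $\theta$ to lie in the range of $\Sigma$.

\begin{example}[Moment Inequalities]\label{ex:moment}
Let $W_1,\dots,W_n$ be i.i.d.\ vectors in $\R^k$, and consider $\E W_1\le0$. The vector of studentized sample means is approximately $N(\theta,\Sigma)$ with $\theta\le0$. The matrix $\Sigma$ is often singular or nearly so, for instance when the same residual is interacted with many overlapping instruments.
\end{example}

\begin{example}[Polyhedral Hypotheses]
Let $Y\sim N(\mu,V)$, and consider $B\mu\le b$, where each coordinate of $BY$ has positive variance. Standardizing the coordinates of $BY-b$ gives \textup{(\ref{H0})}. An equality is entered as two opposite inequalities, so two-sided tests are included.
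\end{example}

\begin{example}[Multiple Contrasts]\label{ex:contrasts}
In a normal linear model, comparisons with a control and pairwise comparisons lead to $X\sim N(\theta,\sigma^2\Sigma)$, with $\Sigma$ determined by the design. The variance $\sigma^2$ is estimated by an independent $s^2$ with $\nu s^2/\sigma^2\sim\chi^2_\nu$. The vector of $t$ statistics is $T=X/s$.
\end{example}

\section{The Explosion Time Tests}\label{sec:tests}

For $r\in\{1,2\}$, let $h_r=\Phi^r/\phi$. These functions solve the equation
\begin{equation}\label{stein}
h_r'(y)-y\,h_r(y)=r\,\Phi(y)^{r-1},
\end{equation}
whose left side is the operator of Stein (1972). Consider the initial value problem
\begin{equation}\label{ode}
\dot x(t)=\Sigma\,h_r(x(t)),\qquad x(0)=X .
\end{equation}
By Lemma \ref{lem:cov}, its maximal solution is defined on $(-\infty,\tau_r)$ for some $\tau_r\in(0,\infty]$. We call $\tau_r$ the explosion time.

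The \emph{explosion time (ET) test} uses $r=1$. It rejects when
\[
p_1(X,\Sigma)=1-e^{-k\tau_1}
\]
is at most $\alpha$.

The \emph{conditional explosion time (CET) test} uses $r=2$. It rejects when
\begin{equation}\label{p2}
p_2(X,\Sigma)=\frac{\int_0^{\tau_2}e^{\ell(t)}\,dt}{\int_{-\infty}^{\tau_2}e^{\ell(t)}\,dt},
\qquad\text{where}\quad
\ell(t)=2\int_0^t\sum_{j=1}^k\Phi(x_j(s))\,ds,
\end{equation}
is at most $\alpha$. We set $p_2=1$ if $\tau_2=\infty$. Otherwise both integrals are finite by Lemma \ref{lem:past}.

\medskip
\noindent\textbf{Remarks:}
(1) {\it The ET test reproduces familiar exact tests. If $\Sigma=I$, then $\Phi(x_j(t))=e^t\Phi(X_j)$, so $p_1=1-\Phi(\max_jX_j)^k$. If all coordinates are copies of one variable $Y$, then $p_1=1-\Phi(Y)$. If $X=(Y,-Y)^\top$, then $p_1=2(1-\Phi(|Y|))$.}

(2) {\it If all correlations are nonnegative, then $\dot x_j\ge h_1(x_j)$, and therefore $p_1\le1-\Phi(\max_jX_j)^k$. In this case the ET test rejects whenever the \v{S}id\'ak or Bonferroni test does.}

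(3) {\it Replacing $\ell(t)$ by $kt$ in \textup{(\ref{p2})} gives the form of $p_1$. Thus $2\sum_j\Phi(x_j)$ acts as an effective number of inequalities. At $t=0$, a binding inequality contributes one on average and a distant one contributes almost nothing. If $\Sigma=I$, then $\tau_2=1/\Phi(\max_jX_j)-1$ and $e^{\ell(t)}=\prod_j(1-t\Phi(X_j))^{-2}$.}

(4) {\it Solving \textup{(\ref{ode})} involves $\Sigma$ only through products with vectors. Lemmas \textup{\ref{lem:growth}} and \textup{\ref{lem:past}} bound the error from stopping the forward and backward integrations in \textup{(\ref{p2})}.}

\section{Theoretical Properties}\label{sec:theory}

We give four results: the law of the explosion time, the size of the CET test, its power, and its behavior with non-Gaussian data.

\subsection{The Law of the Explosion Time}

To cover Example \ref{ex:contrasts}, let $\phi_\nu$ and $\Phi_\nu$ be the density and distribution function of Student's $t$ with $\nu$ degrees of freedom. Put $g(y)=\Phi_\nu(y)/[(1+y^2/\nu)\phi_\nu(y)]$. Let $\tau^{(\nu)}$ be the explosion time of
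\begin{equation}\label{odet}
\dot y=\Sigma\,g(y)+\nu^{-1}\big(y^\top g(y)\big)\,y,\qquad y(0)=T .
\end{equation}

\begin{theorem}\label{thm:exp}
Let $\Sigma$ be any $k\times k$ correlation matrix, and let $\theta\le0$ and $t\ge0$.

\textup{(a)} If $X\sim N(\theta,\Sigma)$, then $\PP(\tau_1>t)\ge e^{-kt}$, with equality when $\theta=0$.

\textup{(b)} In Example \textup{\ref{ex:contrasts}}, the same holds for $\tau^{(\nu)}$, for all $\nu\ge1$ and $\sigma>0$.
\end{theorem}

\noindent\textbf{Remark:} {\it Both $p_1$ and $1-\exp(-k\tau^{(\nu)})$ are therefore valid under $H_0$ and uniform at $\theta=0$. This holds at every level, including the very small levels at which simulated critical values are costly.}

\subsection{Size and Distant Inequalities}

The ET test pays for all $k$ inequalities. The next result shows that the CET test satisfies (P1) and (P2). A subscript $I$ selects the coordinates in $I\subseteq\{1,\dots,k\}$.

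\begin{theorem}\label{thm:size}
Let $\Sigma$ be any correlation matrix, and let $X=\theta+\xi$ with $\xi\sim N(0,\Sigma)$.

\textup{(a)} If $\theta\le0$, then $\PP(p_2(X,\Sigma)\le\alpha)\le\alpha$, with equality when $\theta=0$.

\textup{(b)} Fix a nonempty set $I$ and the vector $\theta_I$. If $\theta_j\to-\infty$ for all $j\notin I$, then $p_2(X,\Sigma)\to p_2(X_I,\Sigma_{I})$ for every value of $\xi$. In particular, if $\theta_I=0$, the rejection probability tends to $\alpha$.
\end{theorem}

\noindent\textbf{Remark:} {\it Part \textup{(b)} gives similarity on each face of the null set in the limit. We do not ask for rejection probability $\alpha$ at every boundary point. Andrews (2012) shows that this stronger requirement entails poor power.}

\subsection{Power}

The next theorem establishes (P3).

\begin{theorem}\label{thm:power}
For all $\alpha,\beta\in(0,1)$ there is a constant $C=C(\alpha,\beta)$ with the following property. Let $k\ge1$, let $\Sigma$ be any $k\times k$ correlation matrix, and let $X\sim N(\theta,\Sigma)$. Put
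\[
m=\#\{j:\theta_j>-C\log(ek)\}.
\]
If $m\ge1$ and $\max_j\theta_j\ge\sqrt{2\log m}+C$, then $\PP(p_2(X,\Sigma)\le\alpha)\ge1-\beta$.
\end{theorem}

\noindent\textbf{Remarks:}
(1) {\it The leading term is optimal. Suppose $\Sigma=I$, the $m$ relevant coordinates are known, and one of them has mean $(1-\epsilon)\sqrt{2\log m}$ while the others have mean zero. For fixed $\epsilon\in(0,1)$, the worst-case power of every level-$\alpha$ test is at most $\alpha+o(1)$ as $m\to\infty$. See Lemma 6.2 of D\"umbgen and Spokoiny (2001) and its use in Chernozhukov, Chetverikov and Kato (2019).}

(2) {\it The existing conditional tests miss this boundary. Let $\Sigma=I$ and $k\to\infty$. At $\theta=0$, the statistic of CS23 minus its degrees of freedom fluctuates on the scale $\sqrt k$, so a single violation must be of order $k^{1/4}$ to be detected. The conditional $p$-value of ARP23 is $\Phi(-X_{(1)})/\Phi(-X_{(2)})$, where $X_{(1)}\ge X_{(2)}$ are the two largest coordinates. Suppose every $\theta_j$ equals $a\sqrt{2\log k}$. Since $\sqrt{2\log k}\,(X_{(1)}-X_{(2)})$ is asymptotically standard exponential, the power tends to $\alpha^{1/(1+a)}$, which is below one for every $a>0$.}

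(3) {\it The constant $C$ plays no role in the test, and we have not optimized it. The slackness threshold of order $\log k$ is larger than the order $\sqrt{\log k}$ used by two-step tests. We do not know whether it can be lowered.}

\subsection{Uniform Asymptotic Validity}

Return to Example \ref{ex:moment}, with $k$ fixed. Let $\overline W_j$ and $\widehat\sigma_j$ be the sample means and standard deviations, and let $\widehat\Sigma_n$ be the sample correlation matrix. Put $X_{n,j}=\sqrt n\,\overline W_j/\widehat\sigma_j$ and $\widehat p_n=p_2(X_n,\widehat\Sigma_n)$. Set $\widehat p_n=1$ if some $\widehat\sigma_j$ is zero.

\begin{assumption}\label{ass}
The observations are i.i.d.\ with a distribution in a class $\mathcal P$. There are constants $\delta>0$ and $c<\infty$ such that, under every $P\in\mathcal P$, each $W_{1j}$ has a mean $\mu_j(P)$ and a standard deviation $\sigma_j(P)>0$, and $\E_P|(W_{1j}-\mu_j(P))/\sigma_j(P)|^{2+\delta}\le c$.
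\end{assumption}

\begin{theorem}\label{thm:asy}
Under Assumption \textup{\ref{ass}},
\[
\limsup_{n\to\infty}\ \sup_{P\in\mathcal P:\,\mu(P)\le0}P(\widehat p_n\le\alpha)\le\alpha .
\]
Moreover, $P(\widehat p_n\le\alpha)\to\alpha$ for every $P\in\mathcal P$ with $\max_j\mu_j(P)=0$.
\end{theorem}

\noindent\textbf{Remark:} {\it The correlation matrix may be singular, and its rank may change in the limit. No rank condition is needed because $p_2$ is continuous on the whole set of correlation matrices.}

\section{Conclusion}\label{sec:conclusion}

Exact size, insensitivity to distant inequalities, and minimax power can be obtained together, for every Gaussian correlation structure and without a tuning parameter. The test that achieves this requires the solution of one differential equation. Its validity for non-Gaussian data with a growing number of inequalities remains open.

\appendix
\section{Proofs of Theorems \ref{thm:exp}--\ref{thm:asy}}\label{app:proofs}

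We omit the subscript $r$ when its value is clear. Let $A=\Sigma^{1/2}$, whose rows have unit length, and write $X=\theta+AZ$ with $Z\sim N(0,I_k)$. Let $z(t)=\Psi_t(Z)$ solve
\[
\dot z=A\,h(\theta+Az),\qquad z(0)=Z .
\]
Then $x(t)=\theta+Az(t)$ solves (\ref{ode}). The two solutions have the same maximal interval, because $z(t)=Z+A\int_0^th(x(s))\,ds$. Note that $|x_j(t)-X_j|\le\|z(t)-Z\|$. Define
\[
\ell(t)=r\int_0^t\sum_j\Phi(x_j(s))^{r-1}ds,\qquad
\kappa(t)=\int_0^t\theta^\top h(x(s))\,ds,\qquad
J_t=e^{\ell(t)+\kappa(t)},
\]
and $S(t)=\|\dot z(t)\|^2=h(x(t))^\top\Sigma\,h(x(t))$. For $r=2$, also define
\[
H(y)=\int_{-\infty}^yh,\qquad f(t)=\sum_jH(x_j(t)),\qquad U(t)=\sum_j\Phi(x_j(t)).
\]
Then $\dot f=S\ge0$ and $\dot\ell=2U$.

\subsection{Proof of Theorem \ref{thm:exp}}

(a) Here $\ell(t)=kt$. Lemma \ref{lem:cov} with $G=1$ gives $\E[e^{kt+\kappa(t)}1\{\tau>t\}]=1$ for $t\ge0$. Since $h>0$ and $\theta\le0$, we have $\kappa(t)\le0$, with equality if $\theta=0$.

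(b) Rescaling, we may take $\sigma=1$. The pair $(Z,s)$ has density $q(z,s)\propto s^{\nu-1}e^{-(\|z\|^2+\nu s^2)/2}$ on $\Omega=\R^k\times(0,\infty)$. With $y=(\theta+Az)/s$, consider the system
\[
\dot z=sA\,g(y),\qquad \dot s=-s\,y^\top g(y)/\nu .
\]
Along it, $y$ solves (\ref{odet}). Conversely, a solution of (\ref{odet}) determines $s$ and then $z$ by integration. So the system leaves $\Omega$ at time $\tau^{(\nu)}$.

The solution exists for all negative times. Indeed, $\|z\|^2+\nu s^2$ has derivative $-2s\,\theta^\top g(y)\ge0$, so it is bounded in the past. Also, $-u\,g(u)$ is continuous, is negative for $u>0$, and tends to one as $u\to-\infty$. Hence $d\log s/dt$ is bounded above, and $s$ cannot reach zero in finite backward time. For $t\ge0$, the time-$t$ map is therefore a diffeomorphism from $\{\tau^{(\nu)}>t\}$ onto $\Omega$.

The vector field has divergence $\sum_j(1+y_j^2/\nu)g'(y_j)$. The derivative of $\log q$ along it is $s\,\theta^\top g(y)-(\nu-1)y^\top g(y)/\nu$. Differentiating $(1+u^2/\nu)\phi_\nu(u)g(u)=\Phi_\nu(u)$ gives
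\[
(1+u^2/\nu)g'(u)-(\nu-1)u\,g(u)/\nu=1 .
\]
So these two quantities sum to $k+s\,\theta^\top g(y)$. Liouville's formula and a change of variables yield
\[
\E\Big[\exp\Big(kt+\int_0^ts(v)\,\theta^\top g(y(v))\,dv\Big)1\{\tau^{(\nu)}>t\}\Big]=1,
\]
and we conclude as in part (a). \qed

\subsection{Proof of Theorem \ref{thm:size}}

(a) By Lemma \ref{lem:orbit}, $N=\int_{-\infty}^\tau J_t\,dt$ is almost surely finite, and
\begin{equation}\label{orbitsize}
\PP(p_2\le\alpha)=\E\Big[N^{-1}\int_{-\infty}^\tau1\{p_2(x(t),\Sigma)\le\alpha\}\,J_t\,dt\Big].
\end{equation}
Fix a trajectory with $N<\infty$. If $\tau=\infty$, then $p_2=1$ along the whole trajectory, and the inner integral vanishes.

Suppose $\tau<\infty$, and let $N_0=\int_{-\infty}^\tau e^{\ell}$. Shifting time in (\ref{p2}) gives $p_2(x(t),\Sigma)=N_0^{-1}\int_t^\tau e^\ell$. So the test rejects exactly on an interval $[t_\alpha,\tau)$ with $\int_{t_\alpha}^\tau e^\ell=\alpha N_0$. Because $\theta\le0$, the function $\kappa$ is nonincreasing. Therefore
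\[
\int_{t_\alpha}^\tau J_t\,dt\le e^{\kappa(t_\alpha)}\alpha N_0,\qquad
\int_{-\infty}^{t_\alpha}J_t\,dt\ge e^{\kappa(t_\alpha)}(1-\alpha)N_0 .
\]
The quantity inside the expectation in (\ref{orbitsize}) is thus at most $\alpha$.

If $\theta=0$, then $J_t=e^{\ell(t)}\ge1$ for $t\ge0$, so $N<\infty$ forces $\tau<\infty$. Both inequalities are then equalities.

(b) The convergence is Lemma \ref{lem:cont}. If $\theta_I=0$, the limit is uniform on $(0,1)$ by part (a). \qed

\subsection{Proof of Theorem \ref{thm:power}}

Let $I=\{j:\theta_j>-C\log(ek)\}$, $M=m+1$, and $\xi=X-\theta$. Put
\begin{gather*}
K=e^6/\alpha,\qquad L=32\log(4/\beta),\qquad D=3K\sqrt L\,\log(ek),\\
b=\sqrt{2\log(8m/\beta)},\qquad B=16m(b+1)/\beta .
\end{gather*}
We take $C\ge12K\sqrt L$, so that $C\ge10$ and $D\le|\theta_j|/4$ for $j\notin I$. Step 1 may enlarge $C$, in a way that depends only on $\alpha$ and $\beta$.

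\textbf{Step 1.} Let $\mathcal E$ be the event on which
\[
\xi_j\le|\theta_j|/4\ \text{ for all }j\notin I,\qquad
\sum_{j\in I}H(\xi_j)\le B,\qquad
f(0)\ge\max\{4(B+3),KLM\}.
\]
We show that $\PP(\mathcal E^c)\le\beta/2$.

The first condition fails with probability at most $k\exp(-C^2\log^2(ek)/32)\le e^{1-C^2/32}$. This is at most $\beta/8$ for large $C$.

For the second, $\PP(\max_{j\in I}\xi_j>b)\le\beta/8$. Lemma \ref{lem:scalar}(c) gives $\E[H(\xi_j)1\{\xi_j\le b\}]\le2\int_{-\infty}^b\Phi^2\le2(b+1)$. By Markov's inequality, the second condition fails with probability at most $\beta/4$.

For the third, let $C'=C-1-\sqrt{2\log(8/\beta)}$, and take $C$ so large that $C'\ge1$. With probability at least $1-\beta/8$, the coordinate with the largest mean is at least $\sqrt{2\log m}+C'+1$. Lemma \ref{lem:scalar}(c) then gives
\[
f(0)\ge\tfrac12\,m\exp\big(C'\sqrt{2\log m}+C'^2/2\big)\ge\tfrac12\,e^{C'^2/2}\,m\big(1+\sqrt{2\log m}\big).
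\]
The required lower bound is at most $c(\alpha,\beta)\,m(1+\sqrt{2\log m})$, so it holds for large $C$.

We record a consequence. On $\mathcal E$, at any time when $\|z(t)-Z\|\le D$, every $j\notin I$ satisfies $x_j(t)\le\theta_j/2$. Since $ue^{-u^2/8}\le e^{-u}$ for $u\ge10$, Lemma \ref{lem:scalar}(b) gives
\begin{equation}\label{slack}
\max\big\{\Phi(x_j(t)),\ H(x_j(t)),\ |\theta_j|\,h(x_j(t))\big\}\le|\theta_j|e^{-\theta_j^2/8}\le1/k,\qquad j\notin I .
\end{equation}

\textbf{Step 2.} We show that $\PP(\mathcal E\cap\{f(0)\tau>L\})\le\beta/2$. For each integer $i$, let
\[
\mathcal E_i=\mathcal E\cap\{f(0)\tau>L\}\cap\{2^i\le f(0)<2^{i+1}\},\qquad t_i=L\,2^{-i-3}.
\]
On $\mathcal E_i$ we have $\tau>4t_i$ and $L/8\le t_if(0)<L/4$. Lemma \ref{lem:growth}(a) gives $f(t_i)\le(4/3)^{5/3}f(0)\le2f(0)$. By the Cauchy--Schwarz inequality, for $0\le t\le t_i$,
\begin{equation}\label{disp}
\|z(t)-Z\|^2\le t\int_0^tS=t\,(f(t)-f(0))\le t_if(0)\le D^2 .
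\end{equation}
So (\ref{slack}) holds on $[0,t_i]$.

Now write $\theta=(x-\xi)-(x-X)$. Since $(x-X)^\top h(x)=(z-Z)^\top\dot z$,
\[
\kappa(t_i)=\int_0^{t_i}(x(t)-\xi)^\top h(x(t))\,dt-\tfrac12\|z(t_i)-Z\|^2 .
\]
For $j\in I$, convexity of $H$ gives $(x_j-\xi_j)h(x_j)\ge H(x_j)-H(\xi_j)$. By (\ref{slack}) and the monotonicity of $f$, these terms sum to at least $f(0)-1-B$. For $j\notin I$, we have $x_j-\xi_j=\theta_j+(x_j-X_j)\ge2\theta_j$. By (\ref{slack}), these terms sum to at least $-2$. Using (\ref{disp}) and $f(0)\ge4(B+3)$, we obtain
\[
\kappa(t_i)\ge t_i\,(f(0)-B-3)-\tfrac12t_if(0)\ge\tfrac14t_if(0)\ge L/32 .
\]
Thus $J_{t_i}\ge e^{L/32}$ and $2^i\le f(t_i)<2^{i+2}$ on $\mathcal E_i$. Apply Lemma \ref{lem:cov} at time $t_i$, with $G(z)$ the indicator that $\sum_jH((\theta+Az)_j)$ lies in $[2^i,2^{i+2})$. This gives
\[
e^{L/32}\,\PP(\mathcal E_i)\le\PP\big(2^i\le f(0)<2^{i+2}\big).
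\]
Summing over $i$ yields $\sum_i\PP(\mathcal E_i)\le2e^{-L/32}=\beta/2$.

It remains to prove that the test rejects on $\mathcal E\cap\{f(0)\tau\le L\}$. Fix an outcome in this event. Then $\tau\le1/(KM)$.

\textbf{Step 3.} We show that $\ell\le4$ on $[0,\tau)$. Let $t^\ast=\sup\{t\in[0,\tau):\int_0^t\sqrt S\le D\}$ and $\varepsilon=\tau-t^\ast$. The bound (\ref{slack}) holds on $[0,t^\ast)$. We claim that $\varepsilon\le\tau/k$.

Suppose not. Then $t^\ast<\tau$ and $\int_0^{t^\ast}\sqrt S=D$. By Lemma \ref{lem:scalar}(a) and (\ref{slack}), $\sum_jh(x_j)^2/h'(x_j)\le f+M$ on $[0,t^\ast]$. Put $\tilde f=f+M$. By Lemma \ref{lem:growth}(b), the positive function $1/\tilde f$ is concave on this interval. Its chord and tangent inequalities give
\[
\tilde f(t)\le\frac{\tilde f(0)\,t^\ast}{t^\ast-t}\le\frac{2L}{t^\ast-t},\qquad
S(t)\le\frac{\tilde f(t)}{t^\ast-t}\le\frac{2L}{(t^\ast-t)^2},
\]
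where we used $M\le f(0)$. Let $t_0=\max\{t^\ast-\varepsilon,0\}$. Since $t^\ast/\varepsilon<k$,
\[
\int_0^{t_0}\sqrt S\le\sqrt{2L}\,\log k .
\]
Moreover, $f(t_0)\le2L/\varepsilon$. This follows from the bound on $\tilde f$ if $t_0>0$, and from $f(0)\le L/\tau$ if $t_0=0$. Since $\tau-t_0\le2\varepsilon$, Lemma \ref{lem:growth}(a) gives $f(t^\ast)\le4f(t_0)\le8L/\varepsilon$. Hence
\[
\int_{t_0}^{t^\ast}\sqrt S\le\sqrt{\varepsilon f(t^\ast)}\le\sqrt{8L}.
\]
Adding the two integrals gives $D\le\sqrt{2L}\,(2+\log k)$, which contradicts the definition of $D$. This proves the claim.

We have $U\le M$ on $[0,t^\ast)$, and $U\le k$ always. Therefore $\ell\le2M\tau+2k\varepsilon\le2M\tau+2\tau\le4$.

\textbf{Step 4.} By Lemmas \ref{lem:cov} and \ref{lem:growth}(a), $S(t)\le S(0)\le\frac53L/\tau^2$ for $t\le0$. So $\|z(t)-Z\|\le K\sqrt{5L/3}\le D$ on $[-K\tau,0]$. On this interval, (\ref{slack}) gives $U\le M$, and hence $\ell\ge-2MK\tau\ge-2$. Combining this with Step 3,
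\[
p_2\le\frac{\int_0^\tau e^\ell}{\int_{-K\tau}^0e^\ell}\le\frac{e^4\tau}{e^{-2}K\tau}=\alpha .
\]
\qed

\subsection{Proof of Theorem \ref{thm:asy}}

Take a subsequence and null distributions $P_n$ along which the limit superior is attained. Let $\theta_{n,j}=\sqrt n\,\mu_j(P_n)/\sigma_j(P_n)$. Passing to a further subsequence, we may assume that $\theta_n\to\theta\in[-\infty,0]^k$ and that the population correlation matrices converge to some $\Sigma$.

Under Assumption \ref{ass}, the laws of large numbers for triangular arrays give $\widehat\sigma_j/\sigma_j(P_n)\to_p1$ and $\widehat\Sigma_n\to_p\Sigma$. Lyapunov's central limit theorem then gives $X_n\to_d\theta+\xi$ in $[-\infty,\infty)^k$, where $\xi\sim N(0,\Sigma)$.

Let $I=\{j:\theta_j>-\infty\}$. By Lemma \ref{lem:cont} and the extended continuous mapping theorem, $\widehat p_n\to_dp_2(\theta_I+\xi_I,\Sigma_I)$, where the limit is one if $I$ is empty. The portmanteau theorem and Theorem \ref{thm:size}(a) prove the first claim.

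For a fixed $P$ with $\max_j\mu_j(P)=0$, the set $I$ is nonempty and $\theta_I=0$. The limit is then uniform on $(0,1)$, which proves the second claim. \qed

\section{Lemmas}\label{app:lemmas}

Let $\lambda=\phi/\Phi$, so that $\lambda'=-\lambda(y+\lambda)$. A standard normal variable conditioned to lie below $y$ has mean $-\lambda(y)$ and variance $1-\lambda(y)(y+\lambda(y))$. Hence
\begin{equation}\label{mills}
y+\lambda>0,\qquad\lambda(y+\lambda)<1 .
\end{equation}
In particular, $(\log h_r)'=y+r\lambda>0$. Lemma \ref{lem:cov} covers $r\in\{1,2\}$. The remaining lemmas take $r=2$.

\subsection{Lemmas on the Flow}

\begin{lemma}\label{lem:cov}
The function $S$ is nondecreasing, and the solution of \textup{(\ref{ode})} exists for all $t\le0$. For every $\theta\in\R^k$, $t\in\R$, and measurable $G\ge0$,
\[
\E\big[G(\Psi_t(Z))\,J_t\,1\{\tau>t\}\big]=\E\big[G(Z)\,1\{\tau>-t\}\big].
\]
\end{lemma}

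\begin{proof}
Differentiating gives
\begin{equation}\label{Sdot}
\dot S=2\sum_jh'(x_j)\,\dot x_j^2\ge0 .
\end{equation}
So the speed is bounded in the past, and the solution cannot explode backward. It follows that $\Psi_t$ is a diffeomorphism from $\{\tau>t\}$ onto $\{\tau>-t\}$, with inverse $\Psi_{-t}$.

Because the rows of $A$ have unit length, the vector field has divergence $\sum_jh'(x_j)$. Liouville's formula and (\ref{stein}) give
\[
\frac d{dt}\log\Big(e^{-\|z(t)\|^2/2}\det\nabla\Psi_t\Big)
=\sum_j\big[h'(x_j)-(x_j-\theta_j)h(x_j)\big]=\dot\ell+\dot\kappa .
\]
The claim is now the change of variables formula.
\end{proof}

\begin{lemma}\label{lem:orbit}
For every $\theta$, the integral $N=\int_{-\infty}^\tau J_t\,dt$ is almost surely finite. For measurable $G\ge0$,
\[
\E\,G(Z)=\E\Big[N^{-1}\int_{-\infty}^\tau G(\Psi_t(Z))\,J_t\,dt\Big].
\]
\end{lemma}

\begin{proof}
Let $Q\ge0$ be measurable on $\R^k\times\R^k$. Apply Lemma \ref{lem:cov} to $w\mapsto Q(\Psi_{-t}(w),w)$ and integrate over $t$. This gives
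\begin{equation}\label{swap}
\E\int_{-\infty}^\tau Q(Z,\Psi_t(Z))\,J_t\,dt=\E\int_{-\infty}^\tau Q(\Psi_s(Z),Z)\,ds .
\end{equation}

The vector field is the gradient of the convex function $F(z)=\sum_jH((\theta+Az)_j)$. Its critical points form a convex set. This set has empty interior, since $\Delta F>0$, and so it is Lebesgue null.

Let $\mathcal K$ be a compact set with no critical point. Along a trajectory, $F$ increases at rate $\|\nabla F\|^2$. The time spent in $\mathcal K$ is therefore at most $(\max_{\mathcal K}F-\min_{\mathcal K}F)/\min_{\mathcal K}\|\nabla F\|^2$. Taking $Q(z,w)=1\{z\in\mathcal K\}$ in (\ref{swap}) shows that $\E[N1\{Z\in\mathcal K\}]<\infty$. Countably many such sets cover the noncritical points, so $N<\infty$ almost surely.

Finally, $J_{s+t}(z)=J_s(z)J_t(\Psi_s(z))$ implies $N(\Psi_s(z))=N(z)/J_s(z)$. Take $Q(z,w)=G(w)/N(z)$ in (\ref{swap}). The right side becomes $\E\,G(Z)$.
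\end{proof}

\subsection{Lemmas on Growth}

\begin{lemma}\label{lem:scalar}
\textup{(a)} $h^2/h'\le\min\{\frac54H,\ H+1\}$ on $\R$.

\textup{(b)} For $y\le0$, each of $\Phi(y)$, $h(y)$, and $H(y)$ is at most $e^{-y^2/2}$.

\textup{(c)} $H\phi\le2\Phi^2$ on $\R$, and $H(y)\ge\frac12e^{(y-1)^2/2}$ for $y\ge1$.
\end{lemma}

\begin{proof}
(b) For $y\le0$ we have $\Phi(y)\le\frac12e^{-y^2/2}$ and $\lambda(y)\ge\sqrt{2/\pi}$. Thus $h=\Phi/\lambda\le\sqrt{\pi/2}\,\Phi$. Since $(\log h)'\ge\lambda$, also $H\le\sqrt{\pi/2}\,h\le(\pi/2)\Phi$.

(c) The derivative $(\log h)'=y+2\lambda$ is at least $\sqrt{2/\pi}$ for $y\le0$. It is at least $2\lambda(1)>\frac12$ on $[0,1]$, and at least one for $y\ge1$. Hence $H\le2h=2\Phi^2/\phi$. For $y\ge1$, $H(y)\ge h(y-1)\ge1/(4\phi(y-1))$, which gives the lower bound.

(a) We have $(\log h)''=1-2\lambda(y+\lambda)$. By (\ref{mills}) and the inequality between arithmetic and geometric means,
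\[
-(\log h)''\le\lambda(y+\lambda)\le\tfrac14(y+2\lambda)^2=\tfrac14\big((\log h)'\big)^2 .
\]
For $y\ge1$, both $\lambda$ and $y\lambda$ are at most $\phi(1)/\Phi(1)<0.3$, so $(\log h)''>0$ there. Therefore
\[
(h^2/h')'=h-h\,\frac{(\log h)''}{((\log h)')^2}\le h+\tfrac14h\,1\{y<1\}.
\]
Also $h^2/h'\le h/\lambda\to0$ as $y\to-\infty$. Integrating gives $h^2/h'\le H+\frac14\min\{H,H(1)\}$. Finally, $H(1)\le H(0)+h(1)<1+3=4$.
\end{proof}

\begin{lemma}\label{lem:growth}
\textup{(a)} If $\tau=\infty$, then $f$ is constant. If $\tau<\infty$, then for $s\le t<\tau$,
\[
(\tau-t)\,S(t)\le\tfrac53f(t),\qquad f(t)\le f(s)\Big(\frac{\tau-s}{\tau-t}\Big)^{5/3}.
\]

\textup{(b)} If $M\ge0$ and $\sum_jh(x_j)^2/h'(x_j)\le f+M$ on an interval, then $1/(f+M)$ is concave on it.
\end{lemma}

\begin{proof}
Since $\dot f=S=\sum_jh(x_j)\dot x_j$, the Cauchy--Schwarz inequality and (\ref{Sdot}) give
\[
2\dot f^2\le\ddot f\,\sum_jh(x_j)^2/h'(x_j).
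\]
Under the hypothesis of (b), this yields $2\dot f^2\le(f+M)\ddot f$, which is the claimed concavity.

In general, Lemma \ref{lem:scalar}(a) yields $f\ddot f\ge\frac85\dot f^2$. So $f^{-3/5}$ is positive and concave on $(-\infty,\tau)$. If $\tau=\infty$, it must be constant. Otherwise, its tangent at $t$ is nonnegative at $\tau$, which gives the first inequality. It also lies above the segment from $(s,f(s)^{-3/5})$ to $(\tau,0)$, which gives the second.
\end{proof}

\subsection{Lemmas on Continuity}

\begin{lemma}\label{lem:past}
There is $u_k\in(0,\frac12)$, depending only on $k$, such that $\dot U\le\frac32U^2$ whenever $U\le u_k$. With $v=1/\min\{U(0),u_k\}$,
\[
e^{\ell(t)}\le\Big(1+\frac{3|t|}{2v}\Big)^{-4/3}\quad\text{for }t\le0,
\qquad\text{and so}\qquad\int_{-\infty}^0e^\ell\le2v .
\]
\end{lemma}

\begin{proof}
Since $|\Sigma_{ij}|\le1$, we have $\dot U\le\big(\sum_j\phi(x_j)\big)\big(\sum_jh(x_j)\big)$. Let $y=-\max_jx_j$. As $\Phi(-y)\le U$, small $U$ forces $y$ to be large, and we may assume $y\ge1$.

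We use the Mills ratio bounds $|w|\le\lambda(w)\le|w|+1/|w|$ for $w<0$. They give $\sum_jh(x_j)\le U/y$. If $x_j\ge-y-1$, then $\phi(x_j)\le(y+2)\Phi(x_j)$. Otherwise, $\phi(x_j)\le e^{-y}\phi(y)\le e^{-y}(y+2)U$. Thus
\[
\dot U\le(1+2/y)(1+ke^{-y})\,U^2,
\]
which proves the first claim. It follows that $1/U(t)\le v+\frac32|t|$ for $t\le0$. Integrating $\dot\ell=2U$ proves the rest.
\end{proof}

\begin{lemma}\label{lem:cont}
Let $\Sigma_n\to\Sigma$ be $k\times k$ correlation matrices. Let $w_n\in\R^k$ satisfy $w_{n,j}\to w_j\in\R$ for $j\in I$ and $w_{n,j}\to-\infty$ for $j\notin I$. Then $p_2(w_n,\Sigma_n)\to p_2(w_I,\Sigma_I)$, where the limit is one if $I$ is empty.
\end{lemma}

\begin{proof}
A subscript $n$ marks quantities computed from $(w_n,\Sigma_n)$.

First let $I$ be nonempty, and compute unsubscripted quantities from $(w_I,\Sigma_I)$. The displacement $d_n=x_n-w_n$ solves $\dot d=\Sigma_nh(w_n+d)$ with $d(0)=0$. These vector fields converge locally uniformly to a smooth field in which the coordinates outside $I$ contribute nothing. The limit solution explodes at $\tau$. By continuous dependence of solutions (Hartman, 2002, Theorem II.3.2), $\liminf\tau_n\ge\tau$, and $f_n$, $S_n$, and $\ell_n$ converge to $f$, $S$, and $\ell$ locally uniformly on $(-\infty,\tau)$. Since $U_n(0)\to U(0)>0$, Lemma \ref{lem:past} and dominated convergence give $\int_{-\infty}^0e^{\ell_n}\to\int_{-\infty}^0e^\ell$.

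If $\tau=\infty$, then $\int_0^{\tau_n}e^{\ell_n}\ge\tau_n\to\infty$, so the $p$-values tend to one.

If $\tau<\infty$, then $f(t)\to\infty$ as $t\uparrow\tau$, because the velocity is bounded while $f$ is bounded. So $S/f=(\log f)'$ is unbounded near $\tau$. At any $t<\tau$ with $S(t)>0$, Lemma \ref{lem:growth}(a) gives $\limsup\tau_n\le t+\frac53f(t)/S(t)$. Hence $\tau_n\to\tau$. Since $0\le\dot\ell_n\le2k$, the forward integrals converge as well.

Now let $I$ be empty, so that $U_n(0)\to0$. We need only consider large $n$ with $\tau_n<\infty$. Then $U_n$ reaches $u_k$ before $\tau_n$, since otherwise the velocity would stay bounded. Until it first does so, Lemma \ref{lem:past} gives
\[
e^{\ell_n}\ge\big(U_n/U_n(0)\big)^{4/3},\qquad\frac d{dt}U_n^{1/3}\le\tfrac12U_n^{4/3}.
\]
Therefore $\int_0^{\tau_n}e^{\ell_n}\ge2U_n(0)^{-4/3}\big(u_k^{1/3}-U_n(0)^{1/3}\big)$. The backward integral is at most $2/U_n(0)$, so the $p$-values tend to one.
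\end{proof}

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Al Mohamad, D., van Zwet, E. W., Cator, E. and Goeman, J. J. (2020). Adaptive critical value for constrained likelihood ratio testing. \emph{Biometrika}, 107, 677--688.
\item Andrews, D. W. K. (2012). Similar-on-the-boundary tests for moment inequalities exist, but have poor power. Cowles Foundation Discussion Paper 1815R.
\item Andrews, D. W. K. and Barwick, P. J. (2012). Inference for parameters defined by moment inequalities: A recommended moment selection procedure. \emph{Econometrica}, 80, 2805--2826.
\item Andrews, D. W. K. and Soares, G. (2010). Inference for parameters defined by moment inequalities using generalized moment selection. \emph{Econometrica}, 78, 119--157.
\item Andrews, I., Roth, J. and Pakes, A. (2023). Inference for linear conditional moment inequalities. \emph{Review of Economic Studies}, 90, 2763--2791.
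\item Bai, Y., Santos, A. and Shaikh, A. M. (2022). A two-step method for testing many moment inequalities. \emph{Journal of Business \& Economic Statistics}, 40, 1070--1080.
\item Chernozhukov, V., Chetverikov, D. and Kato, K. (2019). Inference on causal and structural parameters using many moment inequalities. \emph{Review of Economic Studies}, 86, 1867--1900.
\item Cox, G. and Shi, X. (2023). Simple adaptive size-exact testing for full-vector and subvector inference in moment inequality models. \emph{Review of Economic Studies}, 90, 201--228.
\item D\"umbgen, L. and Spokoiny, V. G. (2001). Multiscale testing of qualitative hypotheses. \emph{Annals of Statistics}, 29, 124--152.
\item Ellis, J. L., Pecanka, J. and Goeman, J. J. (2020). Gaining power in multiple testing of interval hypotheses via conditionalization. \emph{Biostatistics}, 21, e65--e79.
\item Genz, A. and Bretz, F. (2009). \emph{Computation of Multivariate Normal and t Probabilities}. Springer.
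\item Hartman, P. (2002). \emph{Ordinary Differential Equations}, 2nd edition. SIAM.
\item Liu, Y. and Xie, J. (2020). Cauchy combination test: A powerful test with analytic $p$-value calculation under arbitrary dependency structures. \emph{Journal of the American Statistical Association}, 115, 393--402.
\item Pillai, N. S. and Meng, X.-L. (2016). An unexpected encounter with Cauchy and L\'evy. \emph{Annals of Statistics}, 44, 2089--2097.
\item Romano, J. P., Shaikh, A. M. and Wolf, M. (2014). A practical two-step method for testing moment inequalities. \emph{Econometrica}, 82, 1979--2002.
\item Rotskoff, G. M. and Vanden-Eijnden, E. (2019). Dynamical computation of the density of states and Bayes factors using nonequilibrium importance sampling. \emph{Physical Review Letters}, 122, 150602.
\item \v{S}id\'ak, Z. (1967). Rectangular confidence regions for the means of multivariate normal distributions. \emph{Journal of the American Statistical Association}, 62, 626--633.
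\item Stein, C. (1972). A bound for the error in the normal approximation to the distribution of a sum of dependent random variables. \emph{Proceedings of the Sixth Berkeley Symposium}, 2, 583--602.
\item Thin, A., Janati El Idrissi, Y., Le Corff, S., Ollion, C., Moulines, E., Doucet, A., Durmus, A. and Robert, C. (2021). NEO: Non equilibrium sampling on the orbits of a deterministic transform. \emph{Advances in Neural Information Processing Systems}, 34.
\item Wilson, D. J. (2019). The harmonic mean $p$-value for combining dependent tests. \emph{Proceedings of the National Academy of Sciences}, 116, 1195--1200.
\item Zrnic, T. and Fithian, W. (2024). A flexible defense against the winner's curse. arXiv:2411.18569.
\end{list}

\end{document}
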